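\documentclass[reqno,11pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{mathrsfs}
\usepackage{cite}

\newcommand{\qv}{\mathop{\mathrm{qv}}}

\newtheorem{Thm}{Theorem}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Problem}[Thm]{Problem}
{\theoremstyle{remark}
\newtheorem{Rmk}[Thm]{Remark}}

\numberwithin{equation}{section}

\title[Bases of quasi-identities]{Deciding the finite basis problem for quasi-identities of unary algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The finite basis problem for quasi-identities asks which finite algebras generate a finitely based quasivariety. We prove that it is decidable for all finite unary algebras, that is, for actions of finite monoids on finite sets, and that a finite basis can be computed whenever there is one. The problem is $\mathsf{NP}$-hard even for actions of one fixed monoid. We also answer a question of Margolis, Saliola and Steinberg by showing that the quasivarieties generated by the real and by the complex hyperplane face monoids have no independent basis of quasi-identities.
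\end{abstract}

\maketitle

\section{Introduction}
A unary algebra is a set equipped with finitely many operations of one variable. Finite unary algebras are the same thing as finite automata without initial and final states, or as actions of finite monoids with a chosen set of generators. Their identities are easy to understand and always have a finite basis. Their quasi-identities are another matter, and unary algebras have supplied some of the smallest and earliest examples of bad behaviour in the theory of quasivarieties.

A \emph{quasi-identity} is a universal sentence
\[(u_1=v_1)\wedge\cdots\wedge(u_n=v_n)\implies u=v\]
whose entries are terms, and a \emph{quasivariety} is the class of models of a set of quasi-identities, called a \emph{basis} for it. A basis is \emph{independent} if none of its members follows from the others. We write $\qv(A)$ for the smallest quasivariety containing an algebra $A$. When $A$ is finite, $X$ belongs to $\qv(A)$ precisely when any two distinct elements of $X$ are separated by a homomorphism $X\to A$.

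McKenzie~\cite{McK} showed that no algorithm decides whether the identities of a finite algebra are finitely based. The corresponding question for quasi-identities is posed in~\cite{JMM}, and Margolis, Saliola and Steinberg~\cite{MSS} single out its restriction to semigroups as a major problem. For unary algebras the question has been studied since the 1970s, with answers for one operation, for three elements and for certain special families. Our main result settles it for all of them.

\begin{Thm}\label{main}
There is an algorithm which, given a finite unary algebra $A$, decides whether $\qv(A)$ is finitely based and, if it is, produces a finite basis. The decision problem is $\mathsf{NP}$-hard, even in a fixed signature.
\end{Thm}

The criterion behind the algorithm is Theorem~\ref{criterion}. It is proved by stretching an algebra that lies outside the quasivariety along a tree. Stretching along a circle instead solves the first of the two problems left open in~\cite{MSS}. Let $L=\{0,+,-\}$ be the two-element left zero semigroup with an identity $0$ adjoined, and let $ZL$ be $L$ with a zero adjoined. By~\cite{MSS}, a finite semigroup embeds in the face monoid of a real (respectively, complex) hyperplane arrangement exactly when it lies in $\qv(L)$ (respectively, $\qv(ZL)$).

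\begin{Thm}\label{second}
Neither $\qv(L)$ nor $\qv(ZL)$ has an independent basis of quasi-identities.
\end{Thm}

\begin{Rmk}
Theorem~\ref{main} concerns actions of semigroups. We do not decide the finite basis problem for quasi-identities of finite semigroups themselves. The proof uses in an essential way that an amalgam of unary algebras is the union of its factors, and this fails in the presence of a binary operation.
\end{Rmk}

\section{Historical background}
We briefly review what was known about quasi-identities of finite unary algebras, and where the tools of this paper come from.

Kartashov~\cite{Kar} proved that a finite algebra with a single unary operation has a finite basis of quasi-identities. With two operations this fails already on three elements: Gorbunov~\cite{Gor} gave such an algebra which does not even have an independent basis. Bestsennyi~\cite{Best} then determined which three-element unary algebras have a finite basis, and Hyndman and Pitkethly~\cite{HP} matched his dividing line with finiteness conditions from natural duality theory.

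Beyond three elements the known results are sufficient conditions in one direction or the other. Casperson and Hyndman~\cite{CH} showed that certain primitive positive definable relations, such as the graph of addition modulo $n$, rule out a finite basis. Casperson, Hyndman, Mason, Nation and Schaan~\cite{CHMNS} obtained positive and negative criteria for unary algebras with a zero. To our knowledge, no decision procedure was available for any signature with at least two operations.

For groups, Olshanskii~\cite{Ols} showed that a finite basis exists exactly when all Sylow subgroups are abelian. For semigroups there are strong negative results of Sapir~\cite{Sap} and of Jackson and Volkov~\cite{JV}. In particular, Sapir found a three-element semigroup without an independent basis. Margolis, Saliola and Steinberg~\cite{MSS} described $\qv(L)$ and $\qv(ZL)$ by a connectivity condition, used line arrangements in the plane to show that neither is finitely based, and asked whether either has an independent basis.

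Connections between quasivarieties and constraint satisfaction have been exploited before, for instance by Jackson and Trotta~\cite{JT}. We rely on the theory of bounded width due to Feder and Vardi~\cite{FV}, Barto and Kozik~\cite{BK} and Barto~\cite{Barto}, and on Courcelle's theory of structures of bounded treewidth~\cite{Cou,CE}. These results produce tree-like obstructions, but an obstruction is of no use to us unless all its small subalgebras lie in the quasivariety. Enforcing this identifies elements, possibly far apart, and gives no evident control of the treewidth. The new step, carried out in Section~\ref{algorithm}, overcomes this difficulty by means of a bounded version of the dominions of Isbell~\cite{Isb}.

\section{Unary algebras and treewidth}\label{prelim}
This section fixes notation and records the facts that we quote.

Let $A$ be a finite unary algebra and let $M$ be the monoid of transformations of $A$ generated by its operations. Choose a word $w_m$ in the operations for each $m\in M$, with $w_1$ empty. The finitely many one-variable identities $f(w_m(x))=w_{fm}(x)$, with $f$ an operation and $m\in M$, hold in $A$ and define the class of left $M$-sets. So we lose nothing by working inside this class, with one operation for each element of $M$. Constants can be accommodated as constant unary operations. Until the end of Section~\ref{algorithm}, $M$ is a finite monoid, $A$ is an $M$-set with $n\geq 2$ elements, $Q=\qv(A)$, and \emph{algebra} means $M$-set. We write $\langle X\rangle$ for the subalgebra generated by $X$.

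An algebra is \emph{$k$-locally in $Q$} if each of its subalgebras generated by at most $k$ elements is in $Q$. A finite algebra is \emph{critical} if it is not in $Q$ but all its proper subalgebras are. Every finite algebra outside $Q$ has a critical subalgebra. The next proposition is standard.

\begin{Prop}\label{local}
If $Q$ is finitely based, then there are only finitely many critical algebras up to isomorphism. Conversely, if every finite algebra that is $k$-locally in $Q$ belongs to $Q$, then $Q$ has a finite basis in $k$ variables, computable from $A$ and $k$.
\end{Prop}
\begin{proof}
An algebra with $k$ generators has at most $k|M|$ elements. If $Q$ has a basis in $k$ variables, then every critical algebra has $k$ generators, and the first assertion follows.

For the converse, list the algebras $X\notin Q$ with generators $g_1,\ldots,g_k$. In each choose distinct elements $mg_i$ and $m'g_j$ that no homomorphism to $A$ separates. The quasi-identity whose premises are all the relations among $g_1,\ldots,g_k$, and whose conclusion is $mx_i=m'x_j$, holds in $Q$ and fails in $X$. An algebra satisfying these finitely many quasi-identities is $k$-locally in $Q$. Hence all its finitely generated subalgebras are in $Q$, and so it is in $Q$.
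\end{proof}

We regard an algebra as a relational structure with the binary relations $R_m=\{(x,y)\mid mx=y\}$, for $m\in M$. This does not change the homomorphisms between algebras. A \emph{tree decomposition} of a finite relational structure $D$ is a finite tree together with subsets $D_t\subseteq D$, the \emph{bags}, indexed by its nodes. It is required that each tuple of each relation lie in some bag, and that for each $d\in D$ the nodes $t$ with $d\in D_t$ form a nonempty subtree. The \emph{treewidth} of $D$ is at most $w$ if there is a tree decomposition with bags of size at most $w+1$. Passing to a substructure does not increase treewidth.

A Datalog program is a finite set of Horn rules without function symbols, used to derive auxiliary relations on an input structure. A finite structure $B$ has \emph{bounded width} if some Datalog program derives a designated goal on exactly those finite structures that have no homomorphism to $B$.

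\begin{Thm}[Barto--Kozik~\cite{BK}, Barto~\cite{Barto}]\label{width}
Let $B$ be a finite structure with finitely many relations, all of arity at most two. It is decidable whether $B$ has bounded width. If it does, then for each finite structure $I$ with no homomorphism to $B$ there is a finite structure of treewidth at most two that has a homomorphism to $I$ and none to $B$.
\end{Thm}

The last assertion is Barto's collapse of bounded width to width $(2,3)$, translated into the language of obstructions as in~\cite{FV}.

\begin{Thm}[Courcelle~\cite{Cou,CE}]\label{courcelle}
Given a monadic second-order sentence $\varphi$ in a finite relational signature and an integer $w$, one can decide whether the finite models of $\varphi$ of treewidth at most $w$ have bounded cardinality, and if so compute a bound.
\end{Thm}

Indeed, one can construct a finite tree automaton accepting the encodings of tree decompositions of these models. The cardinality of a model is the number of occurrences of certain letters in its encoding, so the set of cardinalities is effectively ultimately periodic by Parikh's theorem; see also~\cite{FM}.

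\section{A necessary condition for a finite basis}
Call a pair $(\alpha,\beta)$ of distinct elements of $A$ \emph{maximal} if for each endomorphism $h$ of $A$ with $h(\alpha)\neq h(\beta)$ there is an endomorphism $g$ with $gh(\alpha)=\alpha$ and $gh(\beta)=\beta$. These are the maximal elements of the preorder that the endomorphisms induce on pairs of distinct elements. As $A$ is finite, every such pair is sent to a maximal one by some endomorphism.

Let $A_{\alpha,\beta}$ be the relational structure $A$ expanded by the unary relations $U=\{\alpha\}$ and $U'=\{\beta\}$. We say that $A$ satisfies condition (BW) if $A_{\alpha,\beta}$ has bounded width for every maximal pair $(\alpha,\beta)$. By Theorem~\ref{width}, this condition is decidable.

\begin{Prop}\label{necessary}
If $Q$ is finitely based, then $A$ satisfies condition {\upshape(BW)}.
\end{Prop}
\begin{proof}
Let $\Sigma$ be a finite basis for $Q$, let $(\alpha,\beta)$ be maximal, and let $I$ be a finite structure in the signature of $A_{\alpha,\beta}$. Let $X$ be the disjoint union of $A$ and the free algebra $M\times I$. Let $\theta$ be the least congruence on $X$ such that $X/\theta\in Q$ and
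\begin{align*}
(m,u)&\mathrel{\theta}(1,v) &&\text{for } (u,v)\in R_m,\\
(1,u)&\mathrel{\theta}\alpha &&\text{for } u\in U,\\
(1,u)&\mathrel{\theta}\beta &&\text{for } u\in U'.
\end{align*}

We claim that there is a homomorphism $I\to A_{\alpha,\beta}$ if and only if $(\alpha,\beta)\notin\theta$. Given such a homomorphism $h$, map $X$ to $A$ by $(m,u)\mapsto mh(u)$ and by the identity on $A$. The kernel of this homomorphism contains $\theta$ and does not contain $(\alpha,\beta)$. Conversely, if $(\alpha,\beta)\notin\theta$, then some homomorphism $h\colon X\to A$ with kernel containing $\theta$ separates $\alpha$ and $\beta$. Its restriction to $A$ is an endomorphism, so by maximality there is an endomorphism $g$ such that $gh$ fixes $\alpha$ and $\beta$. Then $u\mapsto gh(1,u)$ is a homomorphism $I\to A_{\alpha,\beta}$.

Now $\theta$ is the closure of the displayed pairs under finitely many Horn rules. They are reflexivity, symmetry, transitivity, compatibility with each $m\in M$, and the members of $\Sigma$ with equality read as $\theta$. The set $X$ consists of $|M|$ copies of $I$ and $n$ further points. So $\theta$ is described by finitely many relations on $I$: a binary one expressing $(m,u)\mathrel\theta(m',v)$ for each $m,m'\in M$, unary ones expressing $(m,u)\mathrel\theta\gamma$ and $\gamma\mathrel\theta(m,u)$ for $m\in M$ and $\gamma\in A$, and a nullary one expressing $\gamma\mathrel\theta\gamma'$ for each $\gamma,\gamma'\in A$. Each Horn rule becomes finitely many Datalog rules, one for each way of assigning to each of its variables a copy of $I$ or a point of $A$. The resulting program does not depend on $I$, and it derives $\alpha\mathrel\theta\beta$ exactly when $I$ has no homomorphism to $A_{\alpha,\beta}$.
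\end{proof}

Condition (BW) gives tree-like explanations for failures of separation.

\begin{Prop}\label{witness}
Suppose that $A$ satisfies {\upshape(BW)}. Let $G$ be a finite algebra and let $a\neq b$ be elements of $G$ that no homomorphism to $A$ separates. Then there are a finite structure $D$ of treewidth at most four, elements $a',b'\in D$ and a homomorphism $\varphi\colon D\to G$, such that $\varphi(a')=a$, $\varphi(b')=b$ and no homomorphism $D\to A$ separates $a'$ and $b'$.
\end{Prop}
\begin{proof}
Let $G_{a,b}$ be $G$ expanded by $U=\{a\}$ and $U'=\{b\}$. It has no homomorphism to any $A_{\alpha,\beta}$. For each maximal pair, Theorem~\ref{width} provides a structure $D_{\alpha,\beta}$ of treewidth at most two that maps to $G_{a,b}$ and not to $A_{\alpha,\beta}$. Since $a\neq b$, the sets $U$ and $U'$ are disjoint in $D_{\alpha,\beta}$.

Form the disjoint union of these structures and two new points $a',b'$. Identify all elements of $U$ with $a'$ and all elements of $U'$ with $b'$, and discard the two unary relations. The result $D$ maps to $G$ as required. Putting $a'$ and $b'$ into every bag shows that its treewidth is at most four. If a homomorphism $D\to A$ separated $a'$ and $b'$, then after composing with an endomorphism it would send $(a',b')$ to a maximal pair $(\alpha,\beta)$. It would then induce a homomorphism $D_{\alpha,\beta}\to A_{\alpha,\beta}$, which is impossible.
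\end{proof}

\section{An algorithmic description of the finite basis property}\label{algorithm}
Put
\[c=n^{n^5}.\]
We shall show that, under (BW), the critical algebras of treewidth less than $c$ control all the others.

Let $G$ be an algebra and let $k\geq1$. A subalgebra $Z$ of $G$ is \emph{$k$-closed} if the following holds for each subalgebra $Y$ generated by $Z$ and at most $k$ further elements: for every $g\in Y\setminus Z$ there are two homomorphisms $Y\to A$ that agree on $Z$ and differ at $g$. The point of the next proposition is that its bound does not depend on $k$.

\begin{Prop}\label{closure}
Suppose that $G$ is $(5+ck)$-locally in $Q$. Then each nonempty set $X\subseteq G$ with $|X|\leq5$ is contained in a $k$-closed subalgebra with at most $c$ elements.
\end{Prop}
\begin{proof}
We construct subalgebras $Z_j\subseteq W_j$ containing $X$, where $W_j$ is generated by at most $5+jk$ elements, such that
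\begin{equation}\label{determined}
\text{two homomorphisms $W_j\to A$ that agree on $X$ agree on $Z_j$.}
\end{equation}
Begin with $Z_0=W_0=\langle X\rangle$, and stop as soon as $Z_j$ is $k$-closed. If it is not, then there are a set $F$ of at most $k$ elements and an element $g\in\langle Z_j\cup F\rangle\setminus Z_j$ such that any two homomorphisms $\langle Z_j\cup F\rangle\to A$ agreeing on $Z_j$ agree at $g$. Put $Z_{j+1}=\langle Z_j\cup\{g\}\rangle$ and $W_{j+1}=\langle W_j\cup F\rangle$. Then \eqref{determined} holds for $j+1$.

For $j\leq c$ we have $W_j\in Q$, so the homomorphisms $W_j\to A$ separate the points of $Z_j$. By \eqref{determined} they have at most $n^5$ distinct restrictions to $Z_j$, and therefore $|Z_j|\leq c$. On the other hand the $Z_j$ increase strictly, so $|Z_j|\geq j+1$. Hence the construction stops at some $j<c$.
\end{proof}

\begin{Prop}\label{stretch}
Suppose that $A$ satisfies {\upshape(BW)} and that some finite algebra $G\notin Q$ is $(5+ck)$-locally in $Q$. Then some finite algebra $H\notin Q$ of treewidth less than $c$ is $k$-locally in $Q$.
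\end{Prop}
\begin{proof}
Choose $a\neq b$ in $G$ that no homomorphism to $A$ separates, and take $D$, $a'$, $b'$ and $\varphi$ from Proposition~\ref{witness}. Fix a tree decomposition of $D$ with nonempty bags $D_t$ of size at most five. By Proposition~\ref{closure}, for each node $t$ there is a $k$-closed subalgebra $Z_t\supseteq\varphi(D_t)$ of $G$ with $|Z_t|\leq c$.

We glue these subalgebras along the tree. Their disjoint union consists of the pairs $(t,g)$ with $g\in Z_t$, and $m(t,g)=(t,mg)$. Declare $(s,g)$ and $(t,g)$ equivalent if $g\in Z_r$ for every node $r$ on the path from $s$ to $t$. This is an equivalence relation, because in a tree the path from $s$ to $u$ lies in the union of the paths from $s$ to $t$ and from $t$ to $u$. It is a congruence because the $Z_r$ are subalgebras. Let $H$ be the quotient and write $[t,g]$ for the class of $(t,g)$. The sets $\{[t,g]\mid g\in Z_t\}$ are the bags of a tree decomposition of $H$, so $H$ has treewidth less than $c$. The rule $\pi[t,g]=g$ defines a homomorphism $\pi\colon H\to G$.

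Let us show that $H\notin Q$. For $d\in D$ put $\psi(d)=[t,\varphi(d)]$, where $t$ is any node with $d\in D_t$. These nodes form a subtree, so $\psi$ is well defined. It is a homomorphism, since any two related elements of $D$ share a bag. As $\pi\psi=\varphi$, the elements $\psi(a')$ and $\psi(b')$ are distinct. A homomorphism $H\to A$ separating them would give a homomorphism $D\to A$ separating $a'$ and $b'$, so there is none.

It remains to prove that each subalgebra $Y$ of $H$ with at most $k$ generators is in $Q$. Let $x\neq y$ be elements of $Y$. The subalgebra $\pi(Y)$ of $G$ is in $Q$, so we can separate $x$ and $y$ if $\pi(x)\neq\pi(y)$. Otherwise $x=[s,g]$ and $y=[t,g]$, and since $x\neq y$ there is a node $r$ on the path from $s$ to $t$ with $g\notin Z_r$. Because $Z_r$ is $k$-closed, there are homomorphisms
\[h_1,h_2\colon\langle Z_r\cup\pi(Y)\rangle\to A\]
that agree on $Z_r$ and differ at $g$. Delete $r$ from the tree and let $N$ be the component containing $s$. Note that $t\notin N$. For $[u,f]\in Y$ put
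\[h[u,f]=\begin{cases}h_1(f),&\text{if }u\in N,\\ h_2(f),&\text{if }u\notin N.\end{cases}\]
If $[u,f]=[u',f]$ with $u\in N$ and $u'\notin N$, then the path from $u$ to $u'$ contains $r$. In that case $f\in Z_r$ and $h_1(f)=h_2(f)$. Thus $h$ is well defined. It is a homomorphism because $m[u,f]=[u,mf]$, and $h(x)=h_1(g)\neq h_2(g)=h(y)$.
\end{proof}

\begin{Thm}\label{criterion}
The quasivariety $\qv(A)$ is finitely based if and only if $A$ satisfies condition {\upshape(BW)} and only finitely many critical algebras have treewidth less than $c$. If in this case all of those critical algebras have at most $k$ elements, where $k\geq1$, then there is a basis in $5+ck$ variables.
\end{Thm}
\begin{proof}
Necessity follows from Propositions~\ref{local} and~\ref{necessary}. Conversely, assume the two conditions and let $k$ be as in the statement. By Proposition~\ref{local} it suffices to show that every finite algebra that is $(5+ck)$-locally in $Q$ belongs to $Q$. If this fails, then Proposition~\ref{stretch} gives a finite $H\notin Q$ of treewidth less than $c$ that is $k$-locally in $Q$. A critical subalgebra of $H$ also has treewidth less than $c$. Hence it has at most $k$ elements and so belongs to $Q$, a contradiction.
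\end{proof}

\begin{Cor}\label{decide}
It is decidable whether a finite unary algebra has a finite basis of quasi-identities, and such a basis can be computed when it exists.
\end{Cor}
\begin{proof}
A one-element algebra has the basis $x=y$, so let $n\geq2$. First test (BW), using Theorem~\ref{width}. Next observe that the critical algebras are the finite models of a monadic second-order sentence computable from $A$. Indeed, being an $M$-set is a first-order property. A subalgebra $Y$ is in $Q$ exactly when, for all $x\neq y$ in $Y$, there is a partition of $Y$ into possibly empty sets $Y_\alpha$, for $\alpha\in A$, with $mY_\alpha\subseteq Y_{m\alpha}$ for all $m$ and $\alpha$ and with $x,y$ in different parts. Criticality requires just one more quantifier over subsets. So Theorem~\ref{courcelle} decides the second condition of Theorem~\ref{criterion} and supplies $k$. Proposition~\ref{local} then produces the basis.
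\end{proof}

An $n$-element set has only finitely many transformation monoids. Running the algorithm on each of them gives a bound that is independent of the signature.

\begin{Cor}
There is a computable function $f$ such that an $n$-element unary algebra has a finite basis of quasi-identities if and only if it has a basis in $f(n)$ variables.
\end{Cor}

\section{On the non-existence of an efficient test}
A digraph $\Gamma$ has \emph{finite duality} if there is a bound $\ell$ such that each finite digraph with no homomorphism to $\Gamma$ has a subgraph with at most $\ell$ arcs and no homomorphism to $\Gamma$. We reduce this property to the finite basis property.

Larose, Loten and Tardif~\cite{LLT} proved that finite duality is $\mathsf{NP}$-complete. We recall the reduction, as we need it for digraphs. Take a formula with $p$ clauses, each involving three distinct variables. The vertices of $\Gamma$ are the occurrences of literals, with an arc from an occurrence in clause $i$ to one in clause $j$ when $i<j$ and the two literals are not complementary. Then $\Gamma$ maps to the transitive tournament $T_p$, and $T_p$ maps to $\Gamma$ exactly when the formula is satisfiable. In that case $\Gamma$ has finite duality because $T_p$ does. Conversely, finite duality implies that every digraph not mapping to $\Gamma$ receives a homomorphism from an oriented tree not mapping to $\Gamma$~\cite{LLT}. A homomorphism from a tree to $T_p$ lifts greedily to $\Gamma$, so finite duality forces $T_p$ to map to $\Gamma$.

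Consider the quiver with vertices $V,E,W,P$ and arrows
\[s,t\colon E\to V,\qquad w\colon E\to W,\qquad r\colon P\to W.\]
Let $M$ be the ten-element monoid consisting of an identity $1$, a zero $0$, the four arrows and the four empty paths $e_V,e_E,e_W,e_P$. Paths multiply by composition when this is defined, and have product $0$ otherwise. For an $M$-set $X$ put $X_\sigma=e_\sigma X$. Any two of these four sets intersect in $0X$. Call distinct elements $x,y\in X_P$ \emph{twins} if $rx=ry$. A homomorphism to an $M$-set without twins identifies all twins.

\begin{Prop}\label{twinfree}
There is a finite $M$-set $C$ without twins such that distinct elements $x,y$ of any $M$-set $X$ are separated by a homomorphism to $C$, unless $e_Px$ and $e_Py$ are twins.
\end{Prop}
\begin{proof}
For $e\in\{e_V,e_E,e_W\}$ let $C_e$ be the set of maps $\phi\colon eM\to\{0,1\}$, with $(m\phi)(m')=\phi(m'm)$. If $\phi=e_P\phi$, then $\phi$ is determined by its values on $eMe_P\subseteq\{0,r\}$, and hence by $r\phi$. So $C_e$ has no twins. Let $C_1=\{0,1\}$, with each $m\neq1$ acting as the constant map $0$. It too has no twins. Let $C$ be the product of these four $M$-sets. Each factor has a fixed point and so embeds in $C$.

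For $z\in X$, sending $x$ to the indicator function of $\{m\in eM\mid mx=z\}$ is a homomorphism $X\to C_e$. With $z=ex$, it separates $x$ and $y$ whenever $ex\neq ey$. Applying this to $rx$ and $ry$ also separates $x$ and $y$ whenever $rx\neq ry$. In the remaining case either $e_Px,e_Py$ are twins, or $e_\sigma x=e_\sigma y$ for all four $\sigma$. Assume the latter, so that also $0x=0y$. If $x\in X_\sigma$ and $y\in X_\tau$, then $x=y$ when $\sigma=\tau$, and $x=0x=0y=y$ when $\sigma\neq\tau$. So one of the two, say $x$, lies in no $X_\sigma$. The indicator function of $\{x\}$ is then a homomorphism to $C_1$ separating $x$ and $y$.
\end{proof}

Given a digraph $\Gamma$, define sets with a base point $*$ as follows. Let $B_V$ consist of $*$ and the vertices of $\Gamma$, let $B_W=\{*,1\}$ and $B_P=\{*,1,2\}$, and let
\[B_E=\{(u,v,i)\in B_V\times B_V\times B_W\mid i=*\ \text{or}\ (u,v)\ \text{is an arc of}\ \Gamma\},\]
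with base point $(*,*,*)$. Let $s,t,w$ be the three projections of $B_E$, and put $r(*)=*$ and $r(1)=r(2)=1$. The product $B=B_V\times B_E\times B_W\times B_P$ is an $M$-set. A path $m\colon\sigma\to\tau$ sends $b$ to the tuple with $m(b_\sigma)$ in position $\tau$ and base points elsewhere, and $0$ sends everything to the tuple of base points. Put $A_\Gamma=C\times B$. It can be constructed in polynomial time. By Proposition~\ref{twinfree}, an $M$-set is in $\qv(A_\Gamma)$ exactly when each pair of its twins is separated by a homomorphism to $B$.

For $z\in X_W$, let $X^z$ be the digraph formed by the arcs $(sd,td)$ with $d\in X_E$ and $wd=z$. We claim that twins $x,y$ with $rx=z$ are separated by a homomorphism to $B$ if and only if $X^z$ has no vertex in $0X$ and has a homomorphism to $\Gamma$.

A separating homomorphism gives $x,y$ the $P$-coordinates $1,2$ in some order, and so gives $z$ the $W$-coordinate $1$. It therefore sends the arcs of $X^z$ to arcs of $\Gamma$, while it sends $0X$ to the base point. This proves necessity. Conversely, assume the condition. Then $z\notin0X$, as otherwise $d=z$ would give a loop at $z$. Let $h_V\colon X_V\to B_V$ extend a homomorphism $X^z\to\Gamma$ by the value $*$. Let $h_W$ send $z$ to $1$ and the rest of $X_W$ to $*$, and put $h_E(d)=(h_V(sd),h_V(td),h_W(wd))$. Let $h_P$ send $x$ to $1$, its twins to $2$ and the rest of $X_P$ to $*$. These maps commute with the arrows and send $0X$ to base points. Hence $x'\mapsto(h_\sigma(e_\sigma x'))_\sigma$ is a homomorphism $X\to B$, and it separates $x$ and $y$.

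If $\Gamma$ has finite duality with bound $\ell\geq1$, then by the claim each critical algebra is generated by a pair of twins and at most $\ell$ elements of $X_E$. So $\qv(A_\Gamma)$ is finitely based, by Proposition~\ref{local}. Otherwise there are digraphs $\Delta$, with arbitrarily many arcs, that do not map to $\Gamma$ but do so once any arc is deleted. Let $X$ consist of a fixed point $0$, the vertices and the arcs of $\Delta$, an element $z$ and twins $x,y$. Here $s,t$ give the ends of an arc, $w$ sends every arc to $z$, $rx=ry=z$, the $e_\sigma$ fix the elements of the appropriate kind, and all other values of elements $m\neq1$ are $0$. By the claim $X\notin\qv(A_\Gamma)$, while each subalgebra omitting an arc is in $\qv(A_\Gamma)$. So there are arbitrarily large critical algebras. This establishes the following result, which with Corollary~\ref{decide} completes the proof of Theorem~\ref{main}.

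\begin{Thm}
The quasivariety $\qv(A_\Gamma)$ is finitely based if and only if $\Gamma$ has finite duality. Consequently, the finite basis problem for quasi-identities of finite $M$-sets is $\mathsf{NP}$-hard.
\end{Thm}

\section{On the non-existence of an independent basis}
We now turn to semigroups, and let $Q$ denote either $\qv(L)$ or $\qv(ZL)$. A \emph{left regular band} is a semigroup satisfying $x^2=x$ and $xyx=xy$. Finitely generated left regular bands are finite. A left regular band $S$ is partially ordered by putting $x\leq y$ when $yx=x$, so that $yS=\{x\mid x\leq y\}$. We write $a\mathrel{\mathscr L}b$ if $ab=a$ and $ba=b$. For such $a,b$ let
\[P_{a,b}(S)=\begin{cases}\{s\in S\mid sa=sb\},&\text{if }Q=\qv(L),\\ \{s\in S\mid sa=sb,\ as=a\},&\text{if }Q=\qv(ZL).\end{cases}\]
This is a subsemigroup containing $a$ and $b$. For $k\geq1$, let $q_k$ be the quasi-identity saying that $a=b$ whenever $a\mathrel{\mathscr L}b$ and there is a zig-zag
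\[a=x_0\leq x_1\geq x_2\leq\cdots\geq x_{2k}=b\]
in $P_{a,b}(S)$. Repetitions are allowed, so $q_{k+1}$ implies $q_k$. We use two results of~\cite{MSS}: $Q$ is the class of left regular bands satisfying every $q_k$, and $Q$ is not finitely based.

As in~\cite{MSS}, we work with $N\geq2$ lines through the origin of $\mathbb R^2$. The faces other than the origin form a subsemigroup $F$ of the face monoid, and $F\in\qv(L)\subseteq Q$. List them in cyclic order as $\gamma_0,\gamma_1,\ldots,\gamma_{4N}=\gamma_0$, with the chambers at the even positions. The chambers are left zeroes, and the only strict inequalities in $F$ are $\gamma_{2i}<\gamma_{2i+1}>\gamma_{2i+2}$.

\begin{Prop}\label{circle}
Let $T\notin Q$ be a finite left regular band satisfying $q_2$, and let $k\geq1$. Then, for a suitable $N$, there is a subsemigroup $T^*\notin Q$ of $T\times F$ that satisfies $q_k$.
\end{Prop}
\begin{proof}
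We may assume that all proper subsemigroups of $T$ are in $Q$. Choose $a\neq b$ with $a\mathrel{\mathscr L}b$ and a zig-zag $a=t_0\leq t_1\geq\cdots\geq t_{2m}=b$ in $P_{a,b}(T)$. The subsemigroup $P_{a,b}(T)$ violates $q_m$, so it equals $T$.

The right ideals $tT$, for $t\in T$, and $aT\cup bT$ are proper, and hence belong to $Q$. Indeed, $tT=T$ would give $a=ta=tb=b$. Also $aT$ and $bT$ are disjoint, since a common lower bound of $a$ and $b$ would violate $q_2$. They are down-sets, so if they covered $T$, then no zig-zag could lead from one to the other.

Repeat each of $t_0,\ldots,t_{2m}$ an odd number of times, at least $2k+3$, in such a way that the total length has the form $4N+1$. This gives a zig-zag
\[a=u_0\leq u_1\geq u_2\leq\cdots\geq u_{4N}=b\]
made of $2m+1$ constant blocks. Define
\[T^*=\{x\in T\times F\mid x\leq(u_j,\gamma_j)\ \text{for some}\ 0\leq j\leq4N\}.\]
This is a right ideal of $T\times F$, and in particular a subsemigroup. The elements $a^*=(a,\gamma_0)$ and $b^*=(b,\gamma_0)$ are distinct and $\mathscr L$-related. We have $P_{a^*,b^*}(T^*)=T^*$, because $P_{a,b}(T)=T$ and $\gamma_0$ is a left zero. The elements $(u_j,\gamma_j)$ form a zig-zag from $a^*$ to $b^*$, so $T^*\notin Q$.

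Suppose that $x_0,\ldots,x_{2k}\in T^*$ satisfy the premises of $q_k$. Their second coordinates lie among $2k+1$ cyclically consecutive faces. If $x_i\leq(u_j,\gamma_j)$, then $\gamma_j$ is equal or adjacent to the second coordinate of $x_i$. So the indices $j$ that occur in this way lie among $2k+4$ cyclically consecutive members of $0,1,\ldots,4N$, where $0$ follows $4N$. They therefore meet at most two blocks, which are either neighbours or are the last and the first. It follows that the first coordinates of all the $x_i$ lie in a single right ideal $R$ of the form $tT$ or $aT\cup bT$. Thus all the $x_i$ lie in $R\times F\in Q$, and so $x_0=x_{2k}$.
\end{proof}

Suppose now that $\Sigma$ is an independent basis for $Q$. By compactness, some finite subset $\Sigma_0$ implies $q_2$ and the identities of left regular bands. Since $Q$ is not finitely based, we can choose $\sigma\in\Sigma\setminus\Sigma_0$. By independence, some semigroup $T$ satisfies $\Sigma\setminus\{\sigma\}$ but not $\sigma$. It is a left regular band satisfying $q_2$, and we may take it to be finitely generated, hence finite.

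By compactness again, there is $k$ such that every left regular band satisfying $q_k$ satisfies $\sigma$. The semigroup $T^*$ of Proposition~\ref{circle} then satisfies $\sigma$. It also satisfies $\Sigma\setminus\{\sigma\}$, because $T$ and $F$ do. Hence $T^*\in Q$, a contradiction. This proves Theorem~\ref{second}.

\section{Open problems}
We close with three questions that our methods leave unanswered.

\begin{Problem}
What is the complexity of deciding whether a finite unary algebra has a finite basis of quasi-identities?
\end{Problem}

There is a wide gap between our lower bound and our algorithm, which applies Theorem~\ref{courcelle} with a doubly exponential treewidth. A combinatorial form of the second condition in Theorem~\ref{criterion}, like the dismantling criterion of~\cite{LLT} for finite duality, would be of interest.

\begin{Problem}
Is it decidable whether a finite unary algebra has an independent basis of quasi-identities?
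\end{Problem}

The proof of Theorem~\ref{second} requires the stretched algebra to stay in the quasivariety generated by $Q$ and the original algebra. The algebra $H$ of Proposition~\ref{stretch} maps to $G$, but we do not know when it can be chosen with this stronger property.

\begin{Problem}
Is it decidable whether a finite semigroup has a finite basis of quasi-identities?
\end{Problem}

This is the question emphasized in~\cite{MSS}. Proposition~\ref{closure} and its proof remain valid for finite algebras of any signature. What is missing for semigroups is a substitute for the gluing in Proposition~\ref{stretch}.

\end{document}
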